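# Making an Equilibrium Unique with One Player's Menu

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hofbauer–Myerson conjecture says that a regular Nash equilibrium has index $+1$ exactly when adding inferior replies can make it unique. For two players, a known construction adds $3m$ strategies to one side. For more players, the known proof enlarges every strategy set and gives no explicit bound. I prove the constructive form of the conjecture for all finite games. It suffices to add $2s+4$ strategies to any one player, where $s$ is the largest equilibrium support among the others. The bound does not depend on the number of players: in binary-action games, eight strategies always suffice. For two players I need only $2s$ strategies, and I show that $s$ can be necessary. One player also suffices for every isolated equilibrium of index $+1$. The proofs resemble a duality approach from contract theory, in which the designer first chooses the expectations under which each option is taken and prices the options afterwards.

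## 1 Introduction

A designer who faces several equilibria can try to remove the unwanted ones by offering options that nobody takes in the equilibrium she wants. Myerson (1996) and Hofbauer (2000) turned this possibility into a test of plausibility. An equilibrium is *sustainable* if it becomes unique once inferior replies to it are added or deleted. Hofbauer conjectured that a regular equilibrium passes the test if and only if its fixed-point index is $+1$.

Two proofs are known, and they deliver different things. For a nondegenerate $m\times n$ bimatrix game, von Schemde and von Stengel (2008) explicitly add $3m$ columns and no rows. Govindan, Laraki, and Pahl (2023a) observe that this polyhedral technique does not apply to more players, and they prove the general conjecture by a topological argument. Their construction gives new strategies to all players and comes with no explicit bound on their number. To my knowledge, the constructive problem has remained open beyond two players. Is access to one player enough? How many strategies must be added? Must that number grow with the number of players?

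I answer these questions with a construction that resembles the duality approach of Li (2025). Li's principal can contract with an agent but not with an outsider, and she destroys bad equilibria with plans that are never chosen. Instead of choosing transfers directly, she assigns to each action the expectation about the outsider under which it is taken, called its *dual reply*. The transfers are recovered afterwards, and bad equilibria disappear because the resulting deviations all run in one direction.

I treat one player as the agent and all others as outsiders. Li's expectations are ordered on a line, whereas mine range over a product of simplices. I arrange the dual replies in nested shells around the target, and I measure the direction of a deviation by an inner product. The index enters only through the sign of one determinant, which allows a matrix to be factored into two pieces, one for each shell.

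My main result, Theorem 1, shows that $2s+4$ strategies for the agent suffice, where $s$ is the largest support of an outsider. The agent can be any player. A polyhedral shell would need more faces than the dimension of the outsiders' joint strategy space, and this dimension grows with the number of players. I avoid that cost because expected payoffs contain products of different outsiders' probabilities, so a single strategy can close off almost all directions at once. With two players the construction uses $2s$ strategies, which improves on $3m$.

Two further results mark the scope of the theorem. Proposition 1 gives games in which $s$ strategies are necessary, so the bound is optimal up to a factor of two and an additive constant. Theorem 2 drops regularity, without a bound on the menu: every isolated equilibrium of index $+1$ can be made unique through any one player.

*Outline.* Section 2 describes the model. Section 3 develops the dual problem and states the main result. Section 4 gives the lower bound and treats irregular equilibria. Section 5 discusses what remains open. Proofs not given in the text are in the Appendix.

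**Literature review.** The closest papers are the two proofs mentioned above. The idea of factoring a matrix with positive determinant and adding one layer of strategies per factor is due to von Schemde and von Stengel, who use P-matrices. My factors, my layers, and the use of nonlinear payoffs are different. Theorem 2 strengthens the theorem of Govindan, Laraki, and Pahl (2023a), and it follows them in using Hopf's extension theorem. Making a player's best reply track the play of others goes back to Govindan and Wilson (2005).

Other work characterizes the index through payoff perturbations (Govindan, Laraki, and Pahl 2023b; Pahl and Pimienta 2025) or learning (Du 2026). Kontogiannis et al. (2026) study the complexity of finding an equilibrium with positive index. These papers do not address the size of the extension that makes a given equilibrium unique.

Unique implementation by contracts is studied by Segal (2003) and Li (2025). Their principal only makes transfers and cares about their cost. In Hofbauer's problem, a new strategy may carry arbitrary payoffs for everyone, and I count strategies.

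## 2 Model

A finite game $G$ has $N\ge2$ players. Player $0$ is the *agent*, and players $j=1,\dots,N-1$ are the *outsiders*. Player $i$ has pure strategy set $S_i$. I write $x\in X=\Delta(S_0)$ and $y\in Y=\prod_{j\ge1}\Delta(S_j)$ for mixed strategies. All norms are Euclidean.

The target is a Nash equilibrium $\sigma^*=(x^*,y^*)$, in which the agent earns $v^*$. Its supports are $S_i^*$, and they span faces $X^*\subset X$ and $Y^*\subset Y$. Let
$$s=\max_{j\ge1}|S_j^*|.$$

**Menus.** A *plan* is a new pure strategy for the agent, together with payoffs for all players against every pure profile of the outsiders. A *menu* $M$ is a finite set of plans, and $G+M$ is the enlarged game. Nothing is deleted from $G$, and the outsiders receive no new strategies.

**Definition 1.** A menu $M$ *sustains* $\sigma^*$ if every plan is a strictly inferior reply to $y^*$ and $\sigma^*$ is the only Nash equilibrium of $G+M$.

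**The index.** Let $v(\sigma)$ list the payoffs of all pure strategies against $\sigma$, and let $r$ denote nearest-point projection onto the relevant set of mixed strategies. The index of an isolated equilibrium is its fixed-point index under $\sigma\mapsto r(\sigma+v(\sigma))$ (Gül, Pearce, and Stacchetti 1993). A unique equilibrium has index $+1$, and adding strictly inferior replies to an equilibrium does not change its index (see Govindan and Wilson 2005; McLennan 2018). Hence only an equilibrium of index $+1$ can be sustained. The work lies in the converse.

### 2.1 Assumptions

Let $E_i\subset\mathbb R^{S_i}$ consist of the vectors that vanish outside $S_i^*$ and sum to zero, and let $E=\bigoplus_{j\ge1}E_j$. Let $h(y)$ be the orthogonal projection of the agent's payoff vector onto $E_0$. Let $\varphi(x,y)$ be the orthogonal projection of the outsiders' payoff vectors onto $E$. Both vanish at $\sigma^*$. For $\xi=x-x^*\in E_0$ and $\eta=y-y^*\in E$,
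$$h(y)=A\eta+O(|\eta|^2),\qquad \varphi(x,y)=B\xi+L\eta+O(|\xi||\eta|+|\eta|^2),\tag{1}$$
with linear maps $A$, $B$, and $L$. Section 3 maintains the following standard condition.

**Assumption 1** (Regularity). Every pure strategy outside the support of $\sigma^*$ is a strictly inferior reply, and $J=\begin{pmatrix}0&A\\ B&L\end{pmatrix}$ is invertible.

Under this assumption, $A$ is onto, $B$ is one-to-one, and the index of $\sigma^*$ is the sign of $\det(-J)$. The other equilibria of $G$ need not be regular.

### 2.2 Examples

**Avoidance.** Two players each choose one of $s$ locations. Both get $-1$ if they meet and $0$ otherwise. At the uniform equilibrium, $A=B=-I$ and $L=0$, so the index is $+1$ when $s$ is odd.

**Coordinating pairs.** The agent has a single strategy. The outsiders form $2k$ pairs, and each pair plays its own $2\times2$ coordination game. There are $9^k$ equilibria, and the completely mixed one has index $+1$. Here $s=2$ for every $k$.

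## 3 Sustaining a Regular Equilibrium

### 3.1 A Duality Approach to Menu Design

Following Li (2025), call $y$ a *dual reply* to a plan if the plan is a best reply to $y$. Equilibrium depends on a plan only through its dual replies and the incentives it gives the outsiders. I choose these two objects first.

For $y\in Y$, let $\eta(y)$ be the orthogonal projection of $y-y^*$ onto $E$. Let $\omega(y)$ be the total probability that the outsiders put on strategies outside their supports. Then $y\in Y^*$ if and only if $\omega(y)=0$, and in that case $\eta(y)=y-y^*$.

I describe a plan $\pi$ by two functions:

- Its *score* $f_\pi:E\to\mathbb R$ vanishes at $0$ and is affine in each block $\eta_j$ separately.
- Its *push* $g_\pi:E\to E$ is affine, and its $j$th block does not depend on $\eta_j$.

A *layer* is a finite set of plans whose highest score is positive at every $\eta\ne0$. A plan *leads* at $\eta$ if it has the highest score in its layer. The menu will have two layers, $l=1,2$.

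A plan $\pi$ in layer $l$ pays the agent
$$v^*+\alpha_l\big[f_\pi(\eta(y))+\omega(y)\big]-t_l ,$$
where $\alpha_l>0$ is a slope and $t_l>0$ is a transfer. When the agent plays $\pi$, outsider $j$ earns the $(j,a)$ coordinate of $g_\pi(\eta(y))$ from a strategy $a\in S_j^*$, and he earns $-\Lambda$ from any other strategy. These expressions are affine in each relevant mixed strategy, so they are the expected payoffs of a finite game.

Every plan is strictly inferior at $y^*$, and a plan can be a best reply only where it leads. Claim 1 shows that slopes and transfers can place the dual replies in nested shells.

**Claim 1.** *For any two layers and any $\rho>0$, there are slopes, transfers, and $\rho'\in(0,\rho)$ such that the agent's best replies to $y$ are*

1. *old strategies or plans in layer 1, if $|y-y^*|<\rho'$;*
2. *plans in layers 1 and 2, if $\rho'\le|y-y^*|<\rho$;*
3. *plans in layer 2, if $|y-y^*|\ge\rho$.*

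Describe a strategy of the agent in $G+M$ by the probabilities $\lambda_\pi$ of the plans, the remaining probability $w$, and the conditional mixture $x$ of old strategies. If $w=0$, let $x$ be any best reply in $G$. The next claim removes the unused strategies from the problem.

**Claim 2.** *For any two layers, there are $\Lambda$ and $\rho_0>0$ with the following property. If Claim 1 is applied with $\rho\le\rho_0$, then every equilibrium of $G+M$ has $y\in Y^*$. If also $|y-y^*|<\rho$, then $x\in X^*$ and*
$$w\,\varphi(x,y)+\sum_\pi\lambda_\pi g_\pi(\eta)=0.\tag{2}$$

Slopes and transfers have now left the problem. I must choose scores and pushes so that the pushes never cancel inside the shells, and so that the outer layer drives the outsiders back toward $y^*$.

The first task is to summarize the push exerted by the old game. Since $E=\operatorname{range}A^\top\oplus\ker A$, I can define a linear map $T_0:E\to E$ by
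$$T_0A^\top\xi=B\xi\quad(\xi\in E_0),\qquad T_0\eta=L\eta\quad(\eta\in\ker A).$$

**Claim 3.** *The map $T_0$ is invertible, and the index of $\sigma^*$ is the sign of $\det(-T_0)$. There are $C_0,\rho_1>0$ such that, whenever $y\in Y^*$, $|\eta|\le\rho_1$, and $x\in X^*$ is a best reply to $y$ in $G$,*
$$\langle T_0^{-1}\varphi(x,y),\eta\rangle\ \ge\ \big(\tfrac14-C_0|\varphi(x,y)|\big)\,|\eta|^2.\tag{3}$$

Roughly, the old game pushes like the linear map $T_0$. A push back toward the target corresponds to $-I$. The two layers will carry the first map into the second.

The second task is to build layers with few plans. Suppose $s\ge2$, and choose linear isometric embeddings $\iota_j:E_j\to\mathbb R^{s-1}$. Define
$$\Sigma\eta=\sum_j\iota_j\eta_j,\qquad q(\eta)=|\eta|^2-|\Sigma\eta|^2=-2\sum_{i<j}\langle\iota_i\eta_i,\iota_j\eta_j\rangle.$$
The function $q$ is an admissible score, and it is positive on $\ker\Sigma\setminus\{0\}$. For any linear map $T:E\to E$, define $T^\sharp$ block by block:
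$$(T^\sharp\eta)_j=\big(T(\eta-\iota_j^\top\Sigma\eta)\big)_j .$$
Since $\iota_j^\top\Sigma$ is the identity on $E_j$, this block does not depend on $\eta_j$. Thus $T^\sharp$ is an admissible push, and it agrees with $T$ on $\ker\Sigma$.

One plan can therefore cover all of $\ker\Sigma$ and exert any linear push there. This subspace has codimension $s-1$ however many outsiders there are, which is why the menu stays small.

The next claim is the only place where the sign of the index is used.

**Claim 4.** *Suppose $s\ge2$ and $\det(-T_0)>0$. For every $\varepsilon>0$, there are a subspace $Z\subset\ker\Sigma$, whose orthogonal complement $W$ in $E$ has dimension at most $s$, and a map $T_2$ with $\|T_2+I\|<\varepsilon$, such that $T_2=T_0D_1D_2$ and, on $W\oplus Z$,*
$$D_1=\begin{pmatrix}P_1&*\\0&Q\end{pmatrix},\qquad D_2=\begin{pmatrix}P_2&0\\ *&O\end{pmatrix}.$$
*Here $P_1$ and $P_2$ are diagonalizable with positive eigenvalues, $Q$ is symmetric and positive definite, and $O$ is orthogonal with no eigenvalue $-1$.*

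Each of $P_1$ and $P_2$ then determines the shape of one layer.

**Claim 5.** *Let $P:W\to W$ be diagonalizable with positive eigenvalues. There are $c>0$ and a set of $\dim W+1$ vectors in $W$ with the following property. For every $u\in W$, each vector $n$ that maximizes $\langle n,u\rangle$ over the set satisfies*
$$\langle n,u\rangle\ge c|u|\quad\text{and}\quad\langle Pn,u\rangle\ge c|u|.$$

### 3.2 Main Result

Let $T_1=T_0D_1$. For $l=1,2$, let $\mathcal N_l$ be the set of vectors that Claim 5 provides for $P_l$. Layer $l$ consists of:

- one *flat plan* for each $n\in\mathcal N_l$, with score $\langle n,\eta\rangle$ and push $T_ln$;
- if $Z\ne\{0\}$, one *curved plan*, with score $\kappa_l\,q(\eta)$ and push $\kappa_lT_l^\sharp\eta$, where $\kappa_l>0$.

This is a layer, because some flat plan has a positive score outside $Z$ and the curved plan has a positive score on $Z\setminus\{0\}$. It contains at most $s+2$ plans. When $N=2$, the map $\Sigma$ is one-to-one, so $Z=\{0\}$ and the layer contains $s$ plans.

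**Theorem 1.** *Let $\sigma^*$ be a regular equilibrium of a finite game, and let any one player be the agent. Some menu sustains $\sigma^*$ if and only if its index is $+1$. In that case, some sustaining menu has at most $2s+4$ plans, and at most $2s$ plans if $N=2$.*

The logic is clearest with two players, where $D_l=P_l$.

- In the inner region, apply $T_0^{-1}$ to the pushes. The old game then has a nonnegative inner product with $\eta$, and a leading plan of layer 1 gives $\langle P_1n,\eta\rangle>0$.
- In the middle region, apply $T_1^{-1}$. Layer 1 gives $\langle n,\eta\rangle>0$, and layer 2 gives $\langle P_2n,\eta\rangle>0$.
- In the outer region, the push is close to $-n$, so the outsider wants to move back toward $y^*$.

In each region the pushes agree in direction and cannot cancel. With more players, the triangular form of $D_1$ and $D_2$ lets the proof treat $W$ and $Z$ one after the other.

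**Corollary 1.** *In a binary-action game with any number of players, every regular equilibrium of index $+1$ can be made unique by giving any one player at most eight additional strategies.*

**Coordinating pairs (revisited).** Eight plans for the agent remove all but the completely mixed one of the $9^k$ equilibria, although the agent plays no strategic role in the original game.

## 4 Smaller Menus and Irregular Equilibria

The dependence on $s$ in Theorem 1 cannot be improved beyond a constant factor.

**Proposition 1.** *For every odd $s\ge3$ and every $N\ge2$, some $N$-player game has a completely mixed regular equilibrium of index $+1$, with largest outsider support $s$, that no menu of fewer than $s$ plans sustains.*

*Proof.* Take the avoidance game, and add $N-2$ players with one strategy each. Suppose a menu has at most $s-1=\dim E$ plans, all inferior at $y^*$. Their payoffs to the agent are affine in $y$ and are below $-1/s$ at $y^*$.

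Some nonzero direction in $E$ raises none of these payoffs. If their gradients do not span $E$, take a direction orthogonal to all of them. Otherwise the gradients form a basis, and some direction has inner product $-1$ with each.

Follow this direction from $y^*$ to a boundary point $y$, where $y_a=0$ for some location $a$. Against $y$, location $a$ earns $0$ and is a best reply in $G+M$. Against $a$, the strategy $y$ earns $0$ and is also a best reply. Thus $(a,y)$ is a second equilibrium. ∎

This game has no unused strategies, so the lower bound also holds if, as in Hofbauer's definition, inferior replies may first be deleted.

Without regularity, the derivative $J$ no longer summarizes the game near $\sigma^*$. The dual approach still applies if the menu contains one plan for each expectation in a fine grid.

**Theorem 2.** *Let $\sigma^*$ be an isolated equilibrium of a finite game, and let any one player be the agent. Some menu sustains $\sigma^*$ if and only if its index is $+1$.*

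## 5 Discussion

**Leaving the outsider's payoffs alone.** Suppose $N=2$ and $\sigma^*$ is regular and completely mixed, so that $B$ is invertible. The proof of Theorem 1 is unaffected if all pushes are multiplied by a small $t>0$. The push $tg_\pi$ is then produced by the lottery $x^*+tB^{-1}g_\pi$ over the agent's old strategies. Each plan can therefore be a lottery over existing actions, combined with a payment to the agent that depends on the outsider's action.

**The exact constant.** For two players and odd $s$, the worst-case size of a smallest sustaining menu lies between $s$ and $2s$. I do not determine it exactly. The game in Proposition 1 has a continuum of other equilibria, and the proposition concerns additions for one player. I do not prove a lower bound for generic games, or for extensions that enlarge several strategy sets.

## Appendix A

Fix $\delta>0$ such that the $\delta$-balls around $x^*$ in $x^*+E_0$ and around $y^*$ in $y^*+E$ lie in $X^*$ and $Y^*$, respectively. Then
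$$x\in\arg\max_{X^*}\langle b,\cdot\rangle\ \Rightarrow\ \langle b,x-x^*\rangle\ge\delta|b|,\qquad y\in\arg\max_{Y^*}\langle g,\cdot\rangle\ \Rightarrow\ \langle g,y-y^*\rangle\ge\delta|g|\tag{4}$$
for all $b\in E_0$ and $g\in E$.

Also, $\varphi(x,y)=B\xi+O(|y-y^*|)$ on $X^*\times Y$, and $B$ is one-to-one. Hence
$$|\xi|\le C\big(|\varphi(x,y)|+|y-y^*|\big).\tag{5}$$
The letters $c$ and $C$ denote positive constants that may change from line to line.

### A.1 Proof of Claim 1

Let $\Gamma_l(y)$ be the highest score in layer $l$ at $\eta(y)$, plus $\omega(y)$. This function is continuous, zero at $y^*$, and positive elsewhere.

Let $m_2>0$ be a lower bound for $\Gamma_2$ on $\{|y-y^*|\ge\rho\}$. Choose $\rho'\in(0,\rho)$ such that $\Gamma_2\le m_2/3$ on $\{|y-y^*|\le\rho'\}$. Let $m_1>0$ be a lower bound for $\Gamma_1$ on $\{|y-y^*|\ge\rho'\}$. Set $t_l=\alpha_lm_l/2$, so that the best plan in layer $l$ pays $v^*+\alpha_l(\Gamma_l-m_l/2)$.

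For large $\alpha_1$, the best plan in layer 1 beats all old strategies where $|y-y^*|\ge\rho'$. Fix such an $\alpha_1$. For large $\alpha_2$, the best plan in layer 2 beats all old strategies and all of layer 1 where $|y-y^*|\ge\rho$. It is also worse than every old strategy where $|y-y^*|\le\rho'$. ∎

### A.2 Proof of Claim 2

Let $K$ bound $|g_\pi(\eta(y))|$ over all plans and all $y\in Y$. Consider an equilibrium of $G+M$. If $|y-y^*|\ge\rho$, only plans are played, so $\Lambda>K$ implies $y\in Y^*$.

Now let $|y-y^*|<\rho\le\rho_0$. Take $\rho_0$ so small that every strategy in each $S_j^*$ has positive probability under $y$, and every best reply to $y$ in $G$ lies in $X^*$. Then $x\in X^*$. Each outsider is indifferent among the strategies in $S_j^*$, which gives (2). In particular, $w|\varphi(x,y)|\le(1-w)K$.

Compare a strategy outside $S_j^*$ with one inside it. Against $(x,y)$ in $G$, the advantage of the former is at most $-2c+C(|\xi|+|y-y^*|)$, by Assumption 1. By (5), this is at most $-c+C'|\varphi(x,y)|$ when $\rho_0$ is small. Its advantage in the equilibrium of $G+M$ is therefore at most
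$$w\big(-c+C'|\varphi|\big)+(1-w)(K-\Lambda)\ \le\ -wc+(1-w)\big((C'+1)K-\Lambda\big).$$
This is negative if $\Lambda>(C'+1)K$. Hence $y\in Y^*$. ∎

### A.3 Proof of Claim 3

Suppose $T_0(A^\top\xi+\eta)=0$ with $\eta\in\ker A$. Then $J(\xi,\eta)=0$, so $\xi=0$ and $\eta=0$. Thus $T_0$ is invertible.

Let $\tilde A$ be the restriction of $A$ to $\operatorname{range}A^\top$, which is invertible. In orthonormal bases of $E_0$, $\operatorname{range}A^\top$, and $\ker A$,
$$\begin{pmatrix}I&0\\0&T_0^{-1}\end{pmatrix}J=\begin{pmatrix}0&\tilde A&0\\ \tilde A^\top&*&0\\0&*&I\end{pmatrix}.$$
The negative of the right side has determinant $(-1)^{\dim E}(\det\tilde A)^2$. Hence $\det(-J)=\det(-T_0)(\det\tilde A)^2$, which gives the index.

For the inequality, (1) gives
$$\langle T_0^{-1}\varphi,\eta\rangle\ge\langle\xi,A\eta\rangle+\langle T_0^{-1}L\eta,\eta\rangle-C\big(|\xi||\eta|^2+|\eta|^3\big).$$
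Since $x$ is a best reply, (1) and (4) give
$$\langle\xi,A\eta\rangle\ge\delta|h(y)|-C|\xi||\eta|^2 .$$
The map $T_0^{-1}L-I$ vanishes on $\ker A$, so
$$|(T_0^{-1}L-I)\eta|\le C|A\eta|\le C\big(|h(y)|+|\eta|^2\big).$$
Combining these bounds,
$$\langle T_0^{-1}\varphi,\eta\rangle\ge(\delta-C|\eta|)\,|h(y)|+(1-C|\eta|-C|\xi|)\,|\eta|^2 .$$
For small $|\eta|$, the first term is nonnegative. Applying (5) to the second term yields (3). ∎

### A.4 Proof of Claim 4

I use the following theorem of Sourour (1986). Let $K$ be an invertible matrix over a field that is not a multiple of the identity. Let $\beta_i$ and $\gamma_i$ be field elements with $\prod_i\beta_i\gamma_i=\det K$. Then $K$ is a product of two matrices over that field with eigenvalues $(\beta_i)$ and $(\gamma_i)$, respectively.

Start from $H=-T_0^{-1}$, which has positive determinant. I make finitely many arbitrarily small changes to $H$ and then set $T_2=T_0H$. The changes can be taken small enough to preserve $\det H>0$ and to give $\|T_2+I\|<\varepsilon$. The *compression* of $H$ to a subspace is its restriction followed by orthogonal projection. A map on the zero space has determinant $1$.

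First, add a small multiple of $I$ so that the compression $H_0$ of $H$ to $\ker\Sigma$ is invertible. If $\det H_0>0$, let $Z=\ker\Sigma$. Otherwise $H_0$ has an eigenvector with a negative eigenvalue, and I let $Z$ be the orthogonal complement of this vector in $\ker\Sigma$. The map $H_0$ is block triangular for this splitting, so its compression to $Z$ has positive determinant. In both cases $\dim W\le s$, and the block $H_{ZZ}$ of $H$ has positive determinant.

Second, take the polar decomposition $H_{ZZ}=QO$. Since $\det O=1$, the eigenvalue $-1$ of $O$ has even multiplicity. Split its eigenspace into orthogonal planes and rotate each by a small angle. This slightly changes $O$ and $H_{ZZ}$, and it removes the eigenvalue $-1$.

Third, the Schur complement
$$K=H_{WW}-H_{WZ}H_{ZZ}^{-1}H_{ZW}$$
has determinant $\det H/\det H_{ZZ}>0$. If $\dim W=1$, let $P_1=K$ and $P_2=1$. Otherwise, change $H_{WW}$ slightly so that $K$ is not a multiple of the identity. Sourour's theorem then gives $K=P_1P_2$, where each real factor has distinct positive eigenvalues.

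Direct multiplication now shows that
$$H=\begin{pmatrix}P_1&H_{WZ}O^{-1}\\0&Q\end{pmatrix}\begin{pmatrix}P_2&0\\Q^{-1}H_{ZW}&O\end{pmatrix}.\qquad∎$$

### A.5 Proof of Claim 5

Let $n_1,\dots,n_k$ be an eigenbasis of $P$ with eigenvalues $p_1,\dots,p_k>0$, and let $p=\min_ip_i$. Define
$$n_0=-\beta\sum_{i\ge1}n_i,\qquad \beta=\frac{p}{2\sum_ip_i},\qquad \gamma(u)=\max_{0\le i\le k}\langle n_i,u\rangle .$$
If $\gamma(u)\le0$, then every $\langle n_i,u\rangle$ is zero, so $u=0$. By homogeneity and compactness, $\gamma(u)\ge c|u|$.

If the maximum is attained at some $i\ge1$, then $\langle Pn_i,u\rangle=p_i\gamma(u)$. If it is attained at $i=0$, the numbers $\gamma(u)-\langle n_i,u\rangle$ for $i\ge1$ are nonnegative and sum to at least $\gamma(u)/\beta$. Hence
$$\langle Pn_0,u\rangle=\beta\sum_ip_i\big(\gamma(u)-\langle n_i,u\rangle\big)-\beta\gamma(u)\sum_ip_i\ \ge\ \frac p2\,\gamma(u).\qquad∎$$

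### A.6 Proof of Theorem 1

Necessity was noted in Section 2. Suppose the index is $+1$.

If $s=1$, then $E=\{0\}$, and $E_0=\{0\}$ because $B$ is one-to-one. Let each layer be one plan with zero score and zero push. By Claim 2, every equilibrium has $y=y^*$, and $x^*$ is the only best reply to $y^*$. So assume $s\ge2$.

Let $R=\max_{y\in Y}|y-y^*|$, and choose $\varepsilon>0$ with
$$2\varepsilon R<\delta(1-2\varepsilon).$$
Apply Claims 3–5 and form the layers of Section 3.2. From now on, constants $c$ and $C$ depend only on $G$, $\sigma^*$, and the linear objects just chosen.

The remaining parameters are chosen in this order:

1. a small $\theta\in(0,1/2)$;
2. a small $\kappa_2$ and a large $\kappa_1$;
3. $\Lambda$ and $\rho_0$ from Claim 2;
4. a small $\rho\le\min\{\rho_0,\rho_1,1/\kappa_1\}$, to which Claim 1 is applied.

The profile $\sigma^*$ remains an equilibrium of $G+M$, because all plans are inferior at $y^*$. Consider any equilibrium. By Claim 2, $y\in Y^*$ and $\eta=y-y^*$. If $\eta=0$, no plan is played, and (2) gives $B\xi=0$, so the equilibrium is $\sigma^*$. I therefore suppose $\eta\ne0$ and derive a contradiction. Write $\eta=\eta_W+\eta_Z$.

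**Step 1: the total push of a layer.** If the curved plan of layer $l$ leads, Claim 5 gives
$$c|\eta_W|\le\kappa_lq(\eta)\le\kappa_l|\eta|^2 .$$
Choose $\kappa_2$ and $\rho$ so that $\kappa_2R\le c\theta$ and $\kappa_1\rho\le c\theta$. Layer 1 is played only where $|\eta|<\rho$. Hence, whenever a curved plan is played,
$$|\eta_W|\le\theta|\eta|\quad\text{and}\quad|\eta_Z|\ge|\eta|/2.\tag{6}$$
Since $T_l^\sharp=T_l$ on $Z$, the push of this plan is $T_lz+e$, where $z=\kappa_l\eta_Z$ and $|e|\le C\theta|z|$.

If a flat plan leads, its score is positive, so $\eta_W\neq0$. Summing over the plans that are played,
$$\sum_{\pi\in\text{layer }l}\lambda_\pi g_\pi(\eta)=T_l(\mu_l+z_l)+e_l,\qquad|e_l|\le C\theta|z_l|.\tag{7}$$
Here $\mu_l\in W$ is a nonnegative combination of the vectors of leading flat plans, and $z_l$ is a nonnegative multiple of $\eta_Z$. Thus $\langle\mu_l,\eta\rangle\ge0$ and $\langle z_l,\eta\rangle\ge0$. Moreover, $\mu_l+z_l\ne0$ if layer $l$ has positive probability.

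**Step 2: $|\eta|<\rho'$.** Only old strategies and layer 1 are played. I show that every plan played satisfies
$$|g_\pi(\eta)|\le C_1\quad\text{and}\quad\langle T_0^{-1}g_\pi(\eta),\eta\rangle\ge c_1\kappa_1|\eta|^2,\tag{8}$$
with $c_1,C_1>0$ independent of $\kappa_1$. The first bound follows from $\kappa_1|\eta|\le1$.

For a flat plan with vector $n$, we have $T_0^{-1}g_\pi=D_1n=P_1n\in W$. By Claim 5, its inner product with $\eta$ is at least $c|\eta_W|$. It remains to show that $|\eta_W|\ge c\kappa_1|\eta|^2$. If $Z=\{0\}$, this follows from $\kappa_1|\eta|\le1$. Otherwise the plan scores at least as much as the curved plan. Since $\Sigma\eta=\Sigma\eta_W$,
$$C|\eta_W|\ \ge\ \kappa_1|\eta|^2-\kappa_1\|\Sigma\|^2|\eta_W|^2\ \ge\ \kappa_1|\eta|^2-\|\Sigma\|^2|\eta_W| ,$$
which gives the required bound.

For the curved plan, (6) and the positive definiteness of $Q$ give
$$\langle T_0^{-1}g_\pi,\eta\rangle\ \ge\ \kappa_1\langle Q\eta_Z,\eta_Z\rangle-C\theta\kappa_1|\eta|^2\ \ge\ \kappa_1(c-C\theta)|\eta|^2.$$
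For small $\theta$, this proves (8).

Choose $\kappa_1>C_0C_1/c_1$. By (2) and (8), $w|\varphi|\le(1-w)C_1$. Apply $T_0^{-1}$ to (2) and take the inner product with $\eta$. Using (3) and (8),
$$0\ \ge\ \Big[\frac w4+(1-w)(c_1\kappa_1-C_0C_1)\Big]|\eta|^2\ >\ 0,$$
a contradiction.

**Step 3: $\rho'\le|\eta|<\rho$.** Only plans are played. Apply $T_1^{-1}$ to (2) and use (7):
$$\mu_1+z_1+D_2(\mu_2+z_2)=e,\qquad|e|\le C\theta\big(|z_1|+|z_2|\big).$$
The $W$-component of this equation is $\mu_1+P_2\mu_2=e_W$. If $\eta_W=0$, then $\mu_1=\mu_2=0$. Otherwise, take the inner product with $u=\eta_W/|\eta_W|$. We have $\langle\mu_1,u\rangle\ge0$, and Claim 5 gives $\langle P_2\mu_2,u\rangle\ge c|\mu_2|$. In both cases,
$$|\mu_1|+|\mu_2|\le C|e|.$$

The $Z$-component then gives $|z_1+Oz_2|\le C|e|$. The vectors $z_1$ and $z_2$ are nonnegative multiples of the same vector, and $tI+(1-t)O$ is invertible for every $t\in[0,1]$. Hence
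$$|z_1|+|z_2|\le C|z_1+Oz_2|\le C\theta\big(|z_1|+|z_2|\big).$$
For small $\theta$, this forces $z_1=z_2=0$. Then $e=0$ and $\mu_1=\mu_2=0$. By Step 1, neither layer has positive probability, a contradiction.

**Step 4: $|\eta|\ge\rho$.** Only layer 2 is played. Let $n=\mu_2+z_2\ne0$, and let $g$ be the total push in (7). For small $\theta$, we have $|e_2|\le\varepsilon|n|$, so $|g+n|\le2\varepsilon|n|$.

The outsiders play best replies, so $y$ maximizes $\langle g,\cdot\rangle$ on $Y^*$. By (4) and $\langle n,\eta\rangle\ge0$,
$$\delta(1-2\varepsilon)|n|\ \le\ \delta|g|\ \le\ \langle g,\eta\rangle\ \le\ \langle g+n,\eta\rangle\ \le\ 2\varepsilon R|n|.$$
This contradicts the choice of $\varepsilon$.

Thus $\sigma^*$ is the only equilibrium. The plans were counted in Section 3.2. ∎

## Appendix B

### B.1 Proof of Theorem 2

Only sufficiency needs proof. If $Y$ is a point, the equilibrium set is convex, so $\sigma^*$ is already unique. Otherwise, work in the affine hull of $Y$, and let $\hat E$ be the linear space parallel to it. Write $d(y)=|y-y^*|$.

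Let $v_0(y)$ be the agent's payoff vector. Let $u(x,y)$ be the orthogonal projection of the outsiders' payoff vectors onto $\hat E$. The outsiders play best replies exactly when $u(x,y)$ lies in the normal cone
$$\mathcal C(y)=\{g\in\hat E:\langle g,y'-y\rangle\le0\text{ for all }y'\in Y\}.$$

I use Hopf's extension theorem in the following form. Let $\Omega\subset\mathbb R^k$ be bounded, open, and connected. Let $e:\overline\Omega\to\mathbb R^k$ be continuous, with no zero on $\partial\Omega$ and with degree zero. Then some continuous map $\overline\Omega\to\mathbb R^k\setminus\{0\}$ agrees with $e$ on $\partial\Omega$. (Apply Hirsch 1976, Chapter 5, to a compact connected smooth submanifold of $\Omega$ that contains the zeros of $e$ in its interior.)

**Step 1: a shell without equilibria.** The set of $x$ for which $(x,y^*)$ is an equilibrium is convex, so isolation makes it $\{x^*\}$. Since the equilibrium set is compact, there is $\rho>0$ such that $\sigma^*$ is the only equilibrium with $d(y)\le4\rho$. Shrink $\rho$ so that, within distance $4\rho$ of $y^*$, the set $Y$ coincides with a convex cone with vertex $y^*$.

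Call $x$ a *$2\tau$-best reply* if it loses at most $2\tau$ relative to a best reply in $G$. By compactness, there is $\tau>0$ such that
$$u(x,y)\notin\mathcal C(y)\quad\text{if }\rho\le d(y)\le3\rho\text{ and }x\text{ is a }2\tau\text{-best reply to }y.\tag{9}$$
Define
$$x_\tau(y)=r\big(x^*+v_0(y)/\tau\big),\qquad g_0(y)=u(x_\tau(y),y),\qquad f(y)=r\big(y+g_0(y)\big).$$

**Step 2: $f$ has index $+1$ on $\{d<3\rho\}$.** For $t\in[0,1]$, consider
$$\Psi_t(x,y)=\Big(r\big(x+v_0(y)/\tau-t(x-x^*)\big),\ r\big(y+u(x,y)\big)\Big).$$
If $x$ equals the first component, then for every $x'\in X$,
$$\langle v_0(y),x'-x\rangle\le\tau t\langle x-x^*,x'-x\rangle\le2\tau .$$
So $x$ is a $2\tau$-best reply. Taking $t=1$ shows that $x_\tau(y)$ is always a $2\tau$-best reply. By (9), no $\Psi_t$ has a fixed point with $d(y)=3\rho$, and $f$ has no fixed point with $\rho\le d(y)\le3\rho$.

The map $\Psi_0$ is the map that defines the index, except that the agent's payoffs are rescaled. Rescaling is a homotopy that preserves fixed points. Hence $\Psi_0$, and therefore $\Psi_1$, has index $+1$ on $X\times\{d<3\rho\}$.

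In the second component of $\Psi_1$, move $x$ linearly to $x_\tau(y)$. This does not change the fixed points, and it ends at the map $(x,y)\mapsto(x_\tau(y),f(y))$. By commutativity of the index, $f$ has index $+1$ on $\{d<3\rho\}$.

**Step 3: choosing a push for every expectation.** I construct a continuous $g:Y\to\hat E$ such that
$$g=g_0\ \text{ on }\{d\le2\rho\},\qquad g(y)\notin\mathcal C(y)\ \text{ whenever }d(y)\ge\rho.\tag{10}$$

Fix an interior point $y^\circ$ of $Y$, and let
$$e_\beta(y)=(1-\beta)f(y)+\beta y^\circ-y .$$
Since $y+e_\beta(y)\in Y$, the vector $e_\beta(y)$ lies in $\mathcal C(y)$ only if it is zero. For some $\bar\beta\in(0,1)$, no $e_\beta$ with $0\le\beta\le\bar\beta$ vanishes on the shell $\{\rho\le d\le3\rho\}$.

The projection inequality gives $\langle g_0,e_0\rangle\ge|e_0|^2>0$ on this shell. So no convex combination of $g_0(y)$ and $e_0(y)$ lies in $\mathcal C(y)$ there. As $d$ runs from $2\rho$ to $3\rho$, let $g$ move linearly from $g_0$ to $e_0$, and then through the $e_\beta$ to $e:=e_{\bar\beta}$.

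It remains to define $g$ on $\{d>3\rho\}$. Let $\Omega=\{y\in\operatorname{int}Y:d(y)>3\rho\}$. The map $y\mapsto y+e(y)$ sends $Y$ into its interior, so $e$ has no zero on $\partial Y$. This map has index $+1$ on $Y$, and by Step 2 it has index $+1$ on $\{d<3\rho\}$. Hence $e$ has degree zero on $\Omega$.

Every component of $\Omega$ has degree zero as well:

- If $\dim Y\ge2$, radial segments join each point of $\Omega$ to $\operatorname{int}Y\cap\{d=7\rho/2\}$. This set is the intersection of a sphere with an open convex cone, so it is connected. Thus $\Omega$ is connected.
- If $\dim Y=1$ and $y^*$ is an endpoint, $\Omega$ is one interval.
- If $\dim Y=1$ and $y^*$ is interior, $\Omega$ consists of two intervals. Index $+1$ means that $e$ points toward $y^*$ at both points with $d=3\rho$. It also does so at both ends of $Y$. Each interval therefore has degree zero.

Hopf's theorem gives a nonvanishing extension of $e|_{\partial\Omega}$ to $\overline\Omega$. Use it as $g$ on $\Omega$, and set $g=e$ on the rest of $\{d\ge3\rho\}$. At interior points $\mathcal C(y)=\{0\}$, and at the remaining points $e(y)\notin\mathcal C(y)$. This proves (10).

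**Step 4: the menu.** Let $F\subset Y$ be a finite set that comes within distance $\epsilon<\rho$ of every point of $Y$. For each $p\in F$, offer a plan that gives the outsiders the constant payoff vector $g(p)$ and pays the agent
$$v^*+\alpha\big(d(y)^2-|y-p|^2-2\rho^2\big).$$
This payoff is affine in $y$, and it is below $v^*$ at $y^*$. The best plans at $y$ are those whose points $p$ are nearest to $y$. For large $\alpha$, only old strategies are best replies where $d(y)\le\rho$, and only plans are best replies where $d(y)\ge2\rho$.

An equilibrium with $d(y)\le\rho$ is then an equilibrium of $G$, so it is $\sigma^*$. Suppose that equilibria with $d(y)>\rho$ exist along a sequence $\epsilon\to0$. The plans played have pushes converging to $g(y)$ along a convergent subsequence. In the limit,
$$w\,u(x,y)+(1-w)\,g(y)\in\mathcal C(y),$$
where $d(y)\ge\rho$, $x$ is a best reply to $y$ in $G$, $w\in[0,1]$, and $w=0$ if $d(y)>2\rho$.

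If $d(y)>2\rho$, this contradicts (10). If $d(y)\le2\rho$, the left side equals $u\big(wx+(1-w)x_\tau(y),\,y\big)$. Its first argument is a $2\tau$-best reply, which contradicts (9). Hence the menu sustains $\sigma^*$ for all small $\epsilon$. ∎
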